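\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,enumerate,theorem}
\usepackage{a4,parskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\qed}{\hfill\ensuremath{\Box}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\theoremstyle{break}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{Uniform bounds for Brauer groups of K3 surfaces with non-symplectic automorphisms of 2-power order}
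\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
V\'arilly-Alvarado conjectured that Brauer groups of K3 surfaces over a number field are uniformly bounded modulo constants. We prove this, at all primes and over every number field, for Sch\"utt's families with an automorphism of order 8 or 16 and for a two-dimensional family with a rational base. These are instances of a criterion on the monodromy which applies in any dimension.
\end{abstract}

\section{Introduction}

Let $X$ be a K3 surface over a number field $K$, and let $\Br_0(X)$ be the image of $\Br(K)$ in $\Br(X)$. The quotient $\Br(X)/\Br_0(X)$ is finite by Skorobogatov and Zarhin \cite{SZ}. V\'arilly-Alvarado \cite{VA} conjectured that its order is bounded in terms of $K$, or even $[K:\Q]$, and the lattice $\NS(X_{\bar K})$. This is the analogue for K3 surfaces of the theorems of Mazur and Merel on torsion points. In one-dimensional families, Cadoret and Charles \cite{CC} bounded the $p$-primary part for each fixed prime $p$. The remaining difficulty is to bound $p$.

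We do so for the families with an automorphism of order $m=8$ and $m=16$ in Sch\"utt's classification \cite{Sch}, and for one family of dimension two.

\begin{Theorem}\label{thm}
For every number field $K$ there is a constant $C(K)$ such that
\[
\#\,\Br(X)/\Br_0(X)\leq C(K)
\]
for all of the following K3 surfaces $X$ over $K$:
$$
\begin{array}{c|c|c}
\hline
m & \text{equation} & \text{parameters}\\
\hline\hline
8 & y^2=x^3+\lambda\,t\,x^2+t^2x+t^7 & \text{all }\lambda\in K\\
\hline
16 & y^2=x^3+\lambda\,t\,x^2+t^2x+t^{11} & \text{all }\lambda\in K\\
\hline
8 & y^2=t\,\bigl(t^4+(u^2-a)(u^2+bu+c-a)\bigr) & a,b,c\in K,\ \ c^2-ab^2=1\\
\hline
\end{array}
$$
In the last row we require that the quartic in $u$ is separable and that the geometric Picard number has its generic value $10$.
\end{Theorem}

The three families are non-isotrivial and have rational bases. We know of no earlier family of this kind for which the bound was established at all primes over every number field. Theorem \ref{thm} follows from a general criterion. It involves a character $\nu$ of the monodromy group, which comes from the transformation law of a theta function (Definition \ref{def}).

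\begin{Theorem}\label{thm2}
Let $\mathcal X\to S$ be a smooth projective family of K3 surfaces over a smooth geometrically connected variety over a number field $K$. Assume that a fibrewise automorphism multiplies the $2$-forms by a primitive $m$-th root of unity, where $\phi(m)\geq 4$. Assume also that the monodromy group of the generic transcendental lattice is of theta type. Then $\#\,\Br(X_s)/\Br_0(X_s)$ is bounded as $s$ runs through the points of $S(K)$ whose fibre has the generic geometric Picard number. If $S$ is a curve, it is bounded on all of $S(K)$.
\end{Theorem}

The proof starts by using a Brauer class of large order to glue the transcendental lattice to a definite lattice. This gives a $K$-point with a Hodge lattice of large discriminant on a ball quotient which does not depend on the class. Such points lift to every step of an $\ell$-adic tower. Gradients of theta functions supply enough $1$-forms on the tower for Faltings' theorem to bound the discriminant.

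Section \ref{s:prelim} collects the tools, and Section \ref{s:proof} proves Theorem \ref{thm2}. In Section \ref{s:fam} we compute $\nu$ for the three families. The constants are ineffective, and they depend on $K$ rather than on its degree. Sch\"utt's two families with $m=4$ are not covered, since Lemma \ref{lem:ab} needs $\phi(m)\geq4$.

\section{Preliminaries}\label{s:prelim}

Number fields are subfields of $\C$, and $G_K$ is the absolute Galois group of $K$. A subscript $p$ or $\pp$ denotes completion.

\subsection{Earlier results}

Orr and Skorobogatov \cite{OS} proved V\'arilly-Alvarado's conjecture for K3 surfaces with CM. With Zarhin \cite{OSZ} they derived it in general from a conjecture of Coleman. V\'arilly-Alvarado and Viray \cite{VAV} translated it, for Kummer surfaces of Picard number $19$, into a question on division fields of elliptic curves, and obtained $p$-primary bounds; see also \cite{BBV}. For arbitrary one-dimensional families the following is known. We only use part (i).

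\begin{Theorem}[Cadoret--Tamagawa \cite{CT}, Cadoret--Charles \cite{CC}]\label{thm:CT}
Let $\mathcal X\to S$ be a smooth projective family of K3 surfaces over a curve over a number field $K$.
\begin{enumerate}[(i)]
\item For all but finitely many $s\in S(K)$, the fibre has the generic geometric Picard number.
\item For each prime $p$, the $p$-part of $\#\,\Br(X_s)/\Br_0(X_s)$ is bounded on $S(K)$.
\end{enumerate}
\end{Theorem}

Our main Diophantine input is the following.

\begin{Theorem}[Faltings \cite{Fa}]\label{thm:Fa}
A geometrically irreducible closed subvariety of an abelian variety with Zariski dense points over a number field is a translate of an abelian subvariety.
\end{Theorem}

The idea of applying Theorem \ref{thm:Fa} to the Albanese map of a ball quotient is taken from Dimitrov and Ramakrishnan \cite{DR1}. In \cite{DR2} they used it to prove an $\ell$-primary uniform bound for certain families of abelian threefolds of Picard type. The construction of $1$-forms from theta functions is due to Kazhdan \cite{Ka} and Shimura \cite{Sh}. Our gluing is a form of Kneser's method of neighbouring lattices. A related passage from growing level to a fixed moduli space appears in \cite{Pre}, in connection with the Bombieri--Lang conjecture.

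\subsection{Ball quotients}\label{s:ball}

Put $\zeta=e^{2\pi i/m}$, $E=\Q(\zeta)$ and $\OO=\Z[\zeta]$, and let $\iota:E\to\C$ be the inclusion. We assume $\phi(m)\geq4$. Let $(V,h)$ be a hermitian space over $E$, with $h$ linear in the first variable. We say that $V$ is of \emph{ball type} if $V_\iota=V\otimes_{E,\iota}\C$ has signature $(n,1)$ and $V_\tau$ is positive definite for all embeddings $\tau\neq\iota,\bar\iota$.

The negative lines $z\subset V_\iota$ form a ball $\BB$. Each defines a Hodge structure of weight zero on $V$ with $V^{1,-1}=z$. Let $G=\mathrm U(V)$, regarded as a group over $\Q$. For a compact open subgroup $U\subset G(\A_f)$, the Shimura variety
\[
Y_U=G(\Q)\backslash\BB\times G(\A_f)/U
\]
is projective and has a canonical model over $E$.

Let $X$ be a K3 surface over $K\supset E$ with an automorphism over $K$ that multiplies the $2$-form by $\zeta$. The transcendental lattice $T\subset H^2(X(\C),\Z(1))$ is an $\OO$-module. The formula $-x\cdot y=\Tr_{E/\Q}h(x,y)$ makes $T_\Q$ a hermitian space of ball type, with $h(T,T)\subset m^{-1}\OO$. \'Etale cohomology gives a representation $\varrho:G_K\to\mathrm U(T\otimes\hat\Z)$.

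\begin{Lemma}\label{lem:period}
Let $W$ be a totally positive definite hermitian space and $G=\mathrm U(T_\Q\oplus W)$. Extend $\varrho$ by the identity on $W$, and let $z=H^{2,0}(X)$. Then the points $[z,\gamma]\in Y_U$ are algebraic, and $\sigma[z,\gamma]=[z,\varrho(\sigma)\gamma]$ for $\sigma\in G_K$. In particular, $[z,\gamma]\in Y_U(K)$ if $\gamma^{-1}\varrho(G_K)\gamma\subset U$.
\end{Lemma}

\emph{Proof:}
Let $P$ be the primitive cohomology for a polarisation over $K$. The period map to the Shimura variety of $\mathrm{SO}(P)$ is defined over $\Q$ and respects \'etale realisations (\cite[\S5]{MP}, \cite[\S4]{Ta}). So at infinite level $\sigma$ moves $[z,1]$ by its action on $P\otimes\A_f$, multiplied by the determinant $\pm1$ of that action. This element is $\varrho(\sigma)$ times a rational isometry which fixes $z$. Hence $\sigma[z,1]=[z,\varrho(\sigma)]$.

At infinite level the Shimura variety of $\mathrm U(T_\Q)$ injects into that of $\mathrm{SO}(P)$ and maps to that of $G$. These maps and the Hecke action are defined over $E$ \cite{De}. \qed

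\subsection{Theta functions}\label{s:theta}

Let $V$ be of ball type. A \emph{theta structure} on $V$ consists of
\begin{itemize}
\item an element $\delta=-\bar\delta\in E$ with $\mathrm{Im}\,\delta<0$, giving the alternating form $\langle x,y\rangle=\Tr_{E/\Q}(\delta h(x,y))$;
\item a $\Z$-lattice $\Lambda\subset V$ on which this form is unimodular;
\item a map $q:\Lambda\to\Z/2$ with $q(x+y)=q(x)+q(y)+\langle x,y\rangle$.
\end{itemize}
Let $\Phi=\{\tau:\mathrm{Im}\,\tau(\delta)<0\}$, so that $V_\R=\bigoplus_{\tau\in\Phi}V_\tau$. For $z\in\BB$, let $J_z$ be $-i$ on $z$ and $i$ on the orthogonal complement of $z$ in $V_\R$. Then $H(x,y)=\langle J_zx,y\rangle+i\langle x,y\rangle$ is positive definite, and $A_z=(V_\R/\Lambda,J_z)$ is a holomorphic family of principally polarised abelian varieties.

Let $\LL\subset V_\iota$ be the tautological line bundle on $\BB$ and $\mathcal Q=V_\iota/\LL$. Then
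\begin{equation}\label{eq:Lie}
\Lie A=\mathcal Q\oplus\LL^{-1}\oplus\bigoplus_{\tau\in\Phi\setminus\{\iota\}}V_\tau,\qquad \Omega^1_\BB=\LL\otimes\mathcal Q^\vee .
\end{equation}
Thus $\det(\Lie A)^\vee\cong\LL^2$, equivariantly for $\mathrm{SU}(V)$, and up to a character for $\mathrm U(V)$.

For $P\in V_\R$ and a function $f$ on $V_\R$ put
\[
(t_Pf)(x)=e^{-\pi H(x,P)-\pi H(P,P)/2}f(x+P),\qquad\text{so that}\quad t_Pt_{P'}=e^{-\pi i\langle P,P'\rangle}t_{P+P'} .
\]
Up to a scalar there is one holomorphic function $\vartheta_z\neq0$ with $t_l\vartheta_z=(-1)^{q(l)}\vartheta_z$ for $l\in\Lambda$. A symplectic basis of $\Lambda$ gives a period matrix $\Omega(z)$, coordinates $x_1,\dots,x_g$ and a characteristic $c$ corresponding to $q$. We normalise
\[
\vartheta_z(x)=\exp\bigl(\tfrac\pi2\,{}^tx\,(\mathrm{Im}\,\Omega)^{-1}x\bigr)\;\theta[c](\Omega,x).
\]
Up to a constant, $t_P\vartheta_z$ is given by the same formula with $c$ shifted by $P$ \cite[\S8.5]{BL}. Its first derivatives at $x=0$ are therefore holomorphic in $z$.

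We multiply $\vartheta$ by a square root of $dx_1\wedge\dots\wedge dx_g$, so that it takes values in $\LL$. The transformation formula \cite[Theorem 8.6.1]{BL} then reads
\[
\gamma_*\vartheta=\nu(\gamma)\,\vartheta
\]
for a character $\nu$ of the group of all $\gamma\in G(\Q)$ which preserve $\Lambda$ and $q$.

\begin{Definition}\label{def}
A subgroup of $G(\Q)$ is of \emph{theta type} if it preserves a theta structure and lies in the kernel of the corresponding character $\nu$.
\end{Definition}

\begin{Lemma}\label{lem:nu}
\begin{enumerate}[(i)]
\item The kernel of $\nu$ contains a congruence subgroup.
\item Let $W$ be totally positive definite. A group of theta type on $V$, acting trivially on $W$, is of theta type on $V\oplus W$.
\end{enumerate}
\end{Lemma}

\emph{Proof:}
(i) This is the fact behind the constructions of \cite{Ka} and \cite{Sh}. The adelic metaplectic cover splits continuously over $\mathrm{SU}(V)(\A)$, compatibly with its splitting over the rational points \cite[Proposition 3.1.1]{GR}. At infinity the splitting gives a square root of the automorphy factor of $\det(\Lie A)^\vee$. This is the factor of $\LL$, as $\mathrm{SU}(V)(\R)$ is connected and semisimple. So for $\det\gamma=1$, the value $\nu(\gamma)$ is given by the action of $\gamma$ on the Schwartz function defining $\theta[c]$ in the finite adelic Weil representation. That function has open stabiliser. Finally, small congruence subgroups have determinant one, since the determinant of an integral element is a root of unity.

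(ii) Add any lattice and refinement on $W$ for the same $\delta$. On the ball of $V$, the new theta function is the old one times a theta function on $W_\R$ which does not depend on $z$. \qed

Let $\ell\equiv1\bmod m$ be a prime such that $\Lambda_\ell$ is an $\OO$-module, and fix a prime $\lf$ of $E$ above $\ell$. We regard $V_\lf/\Lambda_\lf$ as a group of torsion points of $A_z$. After choosing a basis of $z$, we regard a tangent vector $\xi$ of $\BB$ at $z$ as an element of $\mathcal Q_z\subset\Lie A_z$.

\begin{Lemma}\label{lem:forms}
There are holomorphic $1$-forms $\omega_y$ on $\BB$, for $y\in V_\lf/\Lambda_\lf$, with the following properties.
\begin{enumerate}[(i)]
\item $\gamma_*\omega_y=\omega_{\gamma y}$ for $\gamma\in\ker\nu$.
\item For a tangent vector $\xi\neq0$ at $z$, the function $y\mapsto|\omega_y(\xi)|$ extends to a continuous function $F_\xi$ on $A_z$.
\item Let $B\subset A_z$ be an abelian subvariety with $\xi\in\Lie B$. If $F_\xi$ is constant on a translate of $B$, then $\vartheta_z$ vanishes on that translate.
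\end{enumerate}
\end{Lemma}

\emph{Proof:}
Let $y$ have order $\ell^k$. Lift it to $P\in2\Lambda[1/\ell]$ with $\bar\lf$-component in $\ell^k\Lambda_{\bar\lf}$. Two such lifts differ by some $l\in2\Lambda$. We have $\langle P,l\rangle\in4\Z$, because $V_\lf$ pairs only with $V_{\bar\lf}$. So $t_P\vartheta$ depends only on $y$. Let $\omega_y$ be its derivative at $x=0$ along $\mathcal Q$. By (\ref{eq:Lie}) this is a $1$-form, and (i) follows.

Up to a constant, $\omega_y(\xi)=e^{-\pi H(P,P)/2}D(P)$, where
\[
D(P)=\partial_\xi\vartheta_z(P)-\pi H(\xi,P)\,\vartheta_z(P).
\]
Here $D$ is the derivative of $\vartheta_z$ for the Chern connection. It is a smooth section of the theta line bundle, and we let $F_\xi$ be its norm. This gives (ii).

An ample line bundle on $B$ is topologically non-trivial. So in (iii), $D$ has a zero on the translate, and hence vanishes on all of it. Now use $\bar\partial_\xi D=-\pi H(\xi,\xi)\vartheta_z$. \qed

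\section{The boundedness result}\label{s:proof}

This section proves Theorem \ref{thm2}. Its last sentence follows from the rest by Theorem \ref{thm:CT}(i) and \cite{SZ}. We call $s\in S(K)$ \emph{general} if $X_s$ has the generic Picard number.

\subsection{The ambient ball quotient}

Let $T$ be the generic transcendental lattice and $\Gamma\subset\mathrm U(T)$ the monodromy group. For general $s$ we identify $T(X_s)$ with $T$ along a path, and write $\varrho_s$ for the Galois representation.

The algebraic part of $\Br(X_s)/\Br_0(X_s)$ embeds into $H^1(K,\NS(X_{s,\bar K}))$. This group is bounded, since $\mathrm{GL}_r(\Z)$ has finitely many conjugacy classes of finite subgroups. Moreover $\Br(X_{s,\bar K})=T_\Q/T^\vee$ is a quotient of $T_\Q/T$ by a fixed finite group. So it suffices to bound the exponent of $(T_\Q/T)^{\varrho_s(G_K)}$. For this we may enlarge $K$. We assume that $K\supset E$ and that the automorphism is defined over $K$.

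Let $W=E^3$ with orthonormal basis $e_1,e_2,e_3$, and put
\[
V=T_\Q\oplus W,\qquad L=T\oplus\OO^3,\qquad G=\mathrm U(V).
\]
Let $U(N)\subset\mathrm U(L\otimes\hat\Z)$ be the principal congruence subgroup of level $N$. By Lemma \ref{lem:nu} we can choose a theta structure on $V$ and $N\geq3$ such that
\begin{equation}\label{eq:U}
U=\Gamma\cdot U(N)\qquad\text{satisfies}\qquad G(\Q)\cap U\subset\ker\nu .
\end{equation}
The preimage of $U$ in the arithmetic fundamental group of $S$ is open and contains the geometric fundamental group. After one more extension of $K$ we thus have
\begin{equation}\label{eq:inU}
\varrho_s(G_K)\subset U\qquad\text{for all general } s\in S(K).
\end{equation}

\subsection{Invariant vectors}

The gluing needs more than a vector $v$ that is invariant modulo $T$. It also needs $h(\sigma v-v,v)$ to be integral. At primes with $\pp=\bar\pp$ we deduce this from good reduction.

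\begin{Lemma}\label{lem:ab}
There is a constant $d_0$ with the following property. For each general $s$ there are an extension $K'/K$ of degree at most $d_0$ and abelian varieties $A_0,A$ over $K'$, with $\OO$-action and good reduction everywhere, such that $A_0$ has CM by $\OO$ and
\[
T_pA\cong T_pA_0\otimes_{\OO_p}L_p
\]
as $\OO[G_{K'}]$-modules for all $p$.
\end{Lemma}

\emph{Proof:}
Fix $A_0$ of CM type $\Phi$. For $z\in\BB$, the Hodge structure $H_1(A_0,\Z)\otimes_\OO L$ is polarisable of type $(-1,0),(0,-1)$. It is van Geemen's half twist \cite{vG}. This defines a morphism of Shimura data from the product of $G$ with the Mumford--Tate torus of $A_0$ to a symplectic group. Hence, over a fixed number field, $Y_{U(N)}$ carries an abelian scheme with the stated Tate modules. By Lemma \ref{lem:period}, $X_s$ gives a point of $Y_{U(N)}$ of bounded degree. Let $A$ be the fibre there.

After a further extension of bounded degree, $A_0$ has good reduction and $A$ is semistable. Suppose that $A$ has a non-zero toric part at some place. Its character group is an $\OO$-module. So every embedding of $E$ occurs in the Lie algebra of the torus in the Raynaud extension, and hence in $\Lie A$. But by (\ref{eq:Lie}), $\bar\tau$ does not occur for $\tau\in\Phi\setminus\{\iota\}$, and such a $\tau$ exists because $\phi(m)\geq4$. \qed

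\begin{Lemma}\label{lem:inert}
There is a constant $p_0$, independent of $s$, such that the following holds for all primes $\pp\mid p>p_0$ of $E$. If $v\in p^{-1}T_\pp$ is invariant under $\varrho_s(G_K)$ modulo $T_\pp$, then $h(\sigma v-v,v)\in\OO_p$ for all $\sigma\in G_K$.
\end{Lemma}

\emph{Proof:}
We take $p_0$ larger than $m$, $d_0[K:\Q]+1$ and the class number of $K$. If $\pp\neq\bar\pp$, then $h$ vanishes on $T_\pp$. So let $\pp=\bar\pp$.

Choose a primitive $e\in\OO_\pp^3$ with $h(e,e)=-h(pv,pv)$, and put $v'=v+e/p$. Then $h(v',v')=0$. The quotient
\[
M=(L_\pp+\OO_\pp v')\big/\{x\in L_\pp: h(x,v')\in\OO_\pp\}
\]
is a Galois module of dimension two over $\OO/\pp$. It is an extension of the trivial module by itself, with class the homomorphism
\[
c:G_K\to p^{-1}\OO_\pp/\OO_\pp,\qquad c(\sigma)=h(\sigma v-v,v).
\]
We will show that $c$ is unramified on $G_{K'}$. Since $p>d_0$, it is then unramified on $G_K$. Since $p$ exceeds the class number, $c=0$ follows.

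Away from $p$ the claim is clear from Lemma \ref{lem:ab}. At a place above $p$, we pass to the completed maximal unramified extension. Its ramification index $\epsilon$ is less than $p-1$. The module $A_0[\pp]\otimes M$ is a subquotient of $T_pA$, so it extends to a finite flat group scheme. By Raynaud \cite[\S3.3]{Ra}, this group scheme is an $\OO$-linear extension of $A_0[\pp]$ by itself.

We use Kisin's classification \cite[Theorems 2.2.7, 2.3.5]{Ki}. Finite flat group schemes killed by $p$ correspond to free $\bar\F_p[[u]]$-modules with a Frobenius whose linearisation has cokernel killed by $u^\epsilon$. Similarly, $p$-divisible groups correspond to free modules over $W(\bar\F_p)[[u]]$, with $u^\epsilon$ replaced by an Eisenstein polynomial.

Let $\mathfrak M_0$ and $\mathfrak M$ be the modules of $A_0[\pp]$ and of the extension. Decompose them along the embeddings $\OO/\pp\to\bar\F_p$. The components of the module of $A_0[\pp^\infty]$ have rank one, and the Eisenstein polynomial is irreducible. So on each component of $\mathfrak M_0$, Frobenius is a unit times $1$ or times $u^\epsilon$.

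On the same component of $\mathfrak M$, Frobenius is a triangular matrix with two such diagonal entries. In the first case the matrix is invertible. In the second case it is $u^\epsilon$ times an invertible matrix, because its cokernel is killed by $u^\epsilon$. Thus the module of $\OO$-linear maps $\mathfrak M_0\to\mathfrak M$ carries a Frobenius with bijective linearisation. As the residue field is algebraically closed, it is generated by invariants. Hence $\mathfrak M\cong\mathfrak M_0^2$, compatibly with $\OO$, and inertia acts trivially on $M$. \qed

\emph{From now on we assume that Theorem \ref{thm2} fails.} Then there are general points $s_i$, primes $p_i$ and vectors $v_i\in T\otimes\Q_{p_i}$ that are invariant modulo $T_{p_i}$, and whose orders modulo $T_{p_i}$ tend to infinity. We claim that we can also arrange
\begin{equation}\label{eq:good}
\sigma v_i-v_i\in mN\,T_{p_i},\qquad h(\sigma v_i-v_i,v_i)\in N\OO_{p_i}\qquad(\sigma\in G_K).
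\end{equation}
Pass to a subsequence on which $p_i$ is constant or tends to infinity. In the first case, if $v_i$ has order $p^k$, replace it by $mNp^{\lceil k/2\rceil}v_i$. In the second case, replace $v_i$ by a multiple of order $p_i$ and then by a non-zero $\pp$-component, and apply Lemma \ref{lem:inert}. In both cases the orders still tend to infinity.

\subsection{Gluing}

Fix $i$ and drop it from the notation. A hermitian space of dimension three is isotropic at every finite place. So there is $a\in\OO_p^3$ with $h(a,a)=0$ and $h(\OO_p^3,a)=\OO_p$. For $y\in T\otimes\Q_p$ and $\mu\in E\otimes\Q_p$ with $\mu+\bar\mu=h(y,y)$, consider the Eichler transformation
\[
\EE(y,\mu):\ x\mapsto x+h(x,y)\,a-h(x,a)\,y-\mu\,h(x,a)\,a .
\]
It is a unipotent element of $G(\Q_p)$. One checks
\[
\EE(y,\mu)\,\EE(y',\mu')=\EE\bigl(y+y',\,\mu+\mu'+h(y',y)\bigr).
\]
Put $\gamma=\EE(v,h(v,v)/2)$, regarded as an element of $G(\A_f)$. Since $\varrho_s$ fixes $a$,
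\[
\gamma^{-1}\varrho_s(\sigma)\,\gamma=\EE\bigl(\sigma v-v,\,-h(\sigma v-v,v)\bigr)\;\varrho_s(\sigma).
\]
The first factor on the right lies in $U(N)$ by (\ref{eq:good}). With (\ref{eq:inU}) we obtain
\begin{equation}\label{eq:conj}
\gamma^{-1}\varrho_s(G_K)\,\gamma\subset U .
\end{equation}

Consider the lattice $L'=V\cap\gamma(L\otimes\hat\Z)$ with the integral form $\Tr h$. It has the same discriminant as $L$. For $x\in T_\Q$ we have $\gamma^{-1}x=x-h(x,v)a$ at $p$, so
\[
L'\cap T_\Q=\{x\in T:h(x,v)\in\OO_p\}.
\]
The index of this lattice in $T$ tends to infinity with the order of $v$. Its orthogonal complement in $L'$ is $L'\cap W$, and
\[
|\mathrm{disc}(L'\cap T_\Q)|\leq|\mathrm{disc}\,L|\cdot\mathrm{disc}(L'\cap W).
\]
Restoring the index, we conclude that
\begin{equation}\label{eq:disc}
\mathrm{disc}(L'_i\cap W)\to\infty .
\end{equation}

\subsection{The tower}

Choose $\ell$ and $\lf$ as in Section \ref{s:theta} with $\Lambda_\ell=L_\ell$. After discarding finitely many $i$, we may do this so that $\ell\neq p_i$ for all $i$. Put
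\[
U_k=\{u\in U: ue_j\equiv e_j\bmod\lf^kL_\lf\ \ (j=1,2,3)\},\qquad\Gamma_k=G(\Q)\cap U_k,\qquad Y_k=\Gamma_k\backslash\BB .
\]
Let $z_i\in\BB$ be the period of $X_{s_i}$. Its space of Hodge classes in $V$ is exactly $W$.

As $\gamma_i$ is trivial at $\ell$, the group in (\ref{eq:conj}) lies in every $U_k$. By Lemma \ref{lem:period}, the point $x_{i,k}=[z_i,\gamma_i]$ of $Y_{U_k}$ is $K$-rational. Since $\det\gamma_i=1$, strong approximation gives $\gamma_i=\beta u$ with $\beta\in G(\Q)$ and $u\in U_k$. So $x_{i,k}$ lies on the component $Y_k$ and is represented by $\beta^{-1}z_i$. At $\ell$ we have $\beta^{-1}=u$. This shows:
\begin{quote}
$(*)$ At any point of $\BB$ above $x_{i,k}$, the Hodge classes in $L$ form a lattice isometric to $L_i'\cap W$. Its image in $L/\lf^kL$ is spanned by $e_1,e_2,e_3$.
\end{quote}

By (\ref{eq:disc}) we may assume that the $x_{i,0}$ are distinct. Let $Z_0\subset Y_0$ be a minimal closed subset containing infinitely many of them. It is irreducible of dimension $d>0$, and any infinite subset of the $x_{i,0}$ on $Z_0$ is dense. Inductively, choose a component $Z_k\subset Y_k$ of the preimage of $Z_{k-1}$ containing infinitely many $x_{i,k}$. Then $Z_k$ maps onto $Z_{k-1}$, and its $K$-points are dense.

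The variety $Y_k$ is the quotient of a smooth projective variety by a finite group. Hence every $\Gamma_k$-invariant holomorphic $1$-form on $\BB$ comes from the Albanese variety of $Y_k$. By Theorem \ref{thm:Fa}, the image of $Z_k$ there is a translate of an abelian subvariety. So
\begin{quote}
$(**)$ the $\Gamma_k$-invariant holomorphic $1$-forms restrict to a space of dimension at most $d$ on the preimage of $Z_k$ in $\BB$.
\end{quote}

Let $\tilde Z$ be an irreducible analytic component of the preimage of $Z_0$ in $\BB$. Choose $g_k\in\Gamma_0$ such that $g_k\tilde Z$ maps onto $Z_k$ and $g_{k+1}\in\Gamma_kg_k$. The vectors $g_k^{-1}e_j$ converge in $L_\lf$. Let $R\subset V_\lf$ be the three-dimensional span of their limits.

Let $y$ lie in the span of the $\ell^{-k}e_j$ in $V_\lf/L_\lf$. Then $\omega_y$ is $\Gamma_k$-invariant, by (\ref{eq:U}) and Lemma \ref{lem:forms}(i). We transport $(**)$ by $g_k^{-1}$ and let $k$ grow. Writing $\omega_y$ also for $y\in V_\lf$, we find that
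\begin{equation}\label{eq:finite}
\text{the forms }\ \omega_y|_{\tilde Z}\ \ (y\in R)\ \text{ span a space of dimension at most } d.
\end{equation}

\subsection{End of the proof}

Let $z$ be a very general point of $\tilde Z$. Write $V=T'\oplus W'$, where $W'$ is the space of Hodge classes at $z$. These classes are Hodge along all of $\tilde Z$, and $T'$ is a simple Hodge structure of K3 type. Its endomorphism field $E'$ contains $E$. By Zarhin \cite{Za}, $E'$ is a CM field and the Mumford--Tate group is the unitary group of $T'$ over $E'$.

Let $\Pi\subset\Gamma_0$ be the stabiliser of $\tilde Z$. Up to finite index, this is the monodromy group of $Z_0$. It is infinite, because $\Pi\backslash\tilde Z$ is compact of positive dimension. By Deligne and Andr\'e \cite[Theorem 1]{An}, the identity component of its Zariski closure is normal in $\mathrm{SU}(T'/E')$. So $\dim_{E'}T'\geq2$. The group $\mathrm{SU}(T'/E')$ is then almost simple over $\Q$, and therefore equals that identity component. Consequently the $\ell$-adic closure of any subgroup of finite index in $\Pi$ contains an open subgroup of
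\begin{equation}\label{eq:SL}
\prod_{w\mid\lf}\mathrm{SL}(T'_w),
\end{equation}
where $w$ runs through the places of $E'$ above $\lf$.

Next we compare $W'$ with $R$. Applying the second part of $(*)$ at a point of $g_k\tilde Z$, for every $k$, gives $W'_\lf\subset R$. If $\dim_EW'=3$, then the first part of $(*)$ makes infinitely many $L_i'\cap W$ isometric to $L\cap W'$. This contradicts (\ref{eq:disc}). So $W'_\lf\neq R$, and $R$ contains a non-zero vector $y\in T'_\lf$.

By (\ref{eq:finite}), finitely many of the forms span all the others on $\tilde Z$. Let $\Pi_0\subset\Pi$ be a subgroup of finite index which fixes their indices in $V_\lf/L_\lf$ and acts trivially on $W'$. Then
\[
\omega_{gr}|_{\tilde Z}=\omega_r|_{\tilde Z}\qquad(g\in\Pi_0,\ r\in R).
\]
Choose $w$ with $y_w\neq0$. By (\ref{eq:SL}), the closure of $\Pi_0y$ contains $y+M$ for some lattice $M\subset T'_w$. Let $\xi\neq0$ be tangent to $\tilde Z$ at $z$. Taking $r=y'+\ell^{-k}y$ in Lemma \ref{lem:forms}(ii), we obtain
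\begin{equation}\label{eq:const}
F_\xi(y'+\ell^{-k}y+x)=F_\xi(y'+\ell^{-k}y)\qquad(y'\in W'_\lf,\ x\in\ell^{-k}M,\ k\geq0).
\end{equation}

Let $B$ and $B'$ be the abelian subvarieties of $A_z$ defined by $T'$ and $W'$. We have $\xi\in\Lie B$, because $\tilde Z$ is orthogonal to $W'$.

The image of $T'_w$ is dense in $B$ for the real topology. Indeed, a character of $B$ that is trivial on it comes from a rational linear form on $T'$ vanishing on $T'_w$. That form is the trace of an $E'$-linear form whose completion at $w$ is zero, so it is zero. In the same way, the image of $W'_\lf$ is dense in $B'$.

Let $k\to\infty$ along a subsequence for which $\ell^{-k}y$ converges in the compact torus $B$. By continuity, (\ref{eq:const}) shows that $F_\xi$ is constant on $y'+B$ for every $y'\in W'_\lf$. By Lemma \ref{lem:forms}(iii), $\vartheta_z$ vanishes on all these translates. Their union is dense in $A_z$, so $\vartheta_z=0$. This contradiction proves Theorem \ref{thm2}. \qed

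\section{The three families}\label{s:fam}

It remains to show that the families of Theorem \ref{thm} have monodromy of theta type.

\subsection{A common model}

The substitution $(x,y)\mapsto(tu,ty)$ brings the first two families into the shape of the third:
\begin{equation}\label{eq:model}
X_f:\quad y^2=t\,\bigl(t^{m/2}+f(u)\bigr),\qquad f=f_1f_2 .
\end{equation}
Here $f_1,f_2$ are the following monic polynomials, and $n+2=\deg f$:
$$
\begin{array}{c|c|c|c}
\hline
m & n & f_1 & f_2\\
\hline\hline
8,\ 16 & 1 & u^2+\lambda u+1 & u\\
\hline
8 & 2 & u^2-a & u^2+bu+c-a\\
\hline
\end{array}
$$
In every case \emph{the resultant of $f_1$ and $f_2$ is $1$}. Let $S$ be the locus where $f$ is separable. For $n=1$ this omits only $\lambda=\pm2$, and those two surfaces are covered by \cite{SZ}. For $n=2$, the surface is a double plane branched along a smooth quartic and two lines, meeting transversally. Over $S$ the minimal resolutions form a smooth projective family. The automorphism $(t,y)\mapsto(\zeta^2t,\zeta y)$ multiplies $du\wedge dt/y$ by $\zeta$.

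Consider the curves
\[
C_f:\ w^m=f(u),\qquad D:\ v^2=s\,(s^{m/2}+1).
\]
The formulas $t=w^2s$ and $y=w^{1+m/2}v$ identify $X_f$ birationally with $(C_f\times D)/\mu_m$, and
\[
\frac{du\wedge dt}{y}=f(u)^{\frac1m-\frac12}\,du\wedge\frac{ds}{v}.
\]
The space $H^1(D,\Q)$ has dimension one over $E$. Hence
\[
V=\bigl(H^1(C_f,\Q)\otimes H^1(D,\Q)\bigr)^{\mu_m}(1)
\]
has dimension $n+1$ over $E$ and contains $T(X_f)_\Q$. Up to affine transformations of $u$, a general polynomial of degree $n+2$ occurs in the family. So the periods fill an open subset of the $n$-ball \cite[\S3]{DM}, and $V=T_\Q$ for the generic transcendental lattice $T$. The generic Picard numbers are $14$, $6$ and $10$.

\subsection{The monodromy}

As $f$ varies through all monic separable polynomials, the braid group acts on $V$ by a reduced Burau representation (\cite{DM}, \cite{Mc}). The standard generators $\beta_j$ act as complex reflections with eigenvalue $\zeta^{\pm1}$. Their roots are the vanishing cycles $s_1,\dots,s_{n+1}$, which form a basis of $V$ and have a common norm $\kappa=h(s_j,s_j)$. Put $h_0=h/\kappa$. Then $\beta_j$ acts as $r_j^{\pm1}$, where
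\[
r_j(x)=x-(1-\zeta)\,h_0(x,s_j)\,s_j .
\]

The element $\kappa$ is totally positive. At the definite places this is clear. At $\iota$, let two roots of $f$ collide. The period of the $2$-form over the vanishing cycle tends to zero, while its norm, a constant multiple of $\int_\C|f|^{2/m-1}$, has a non-zero limit. If $s_j$ were a negative vector, this would violate the reverse Cauchy--Schwarz inequality.

For $n=2$ we have $h_0(s_1,s_3)=0$. The braid relation gives $|h_0(s_j,s_{j+1})|=|1-\zeta|^{-1}$. Put $\alpha=(1-\zeta)s_2$. After multiplying $s_1$ and $s_3$ by elements of norm one, we have $h_0(s_j,\alpha)=1$ for odd $j$. The $s_j$ with $j$ odd and the following vector $s_0$ form an orthogonal basis of $V$:
$$
\begin{array}{c|c|c}
\hline
n & s_0 & h_0(s_0,s_0)\\
\hline\hline
1 & \alpha-s_1 & 1-\zeta-\zeta^{-1}\\
\hline
2 & (\alpha-s_1-s_3)/(1-\zeta) & -1-\sqrt2\\
\hline
\end{array}
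$$
Both values of $h_0(s_0,s_0)$ are units.

Let $\Lambda$ be the $\OO$-span of this orthogonal basis, and take $\delta=-2i/(m\kappa)$. Then
\[
\langle x,y\rangle=-\tfrac2m\Tr_{E/\Q}\bigl(i\,h_0(x,y)\bigr)
\]
is unimodular on $\Lambda$, since the inverse different of $E$ is $\frac2m\OO$. A refinement $q$ may be prescribed freely on a $\Z$-basis. For $\varepsilon\in\Z/2$ and $0\leq k<m/2$ we put
\[
q(\zeta^ks_j)=0\quad(j\text{ odd}),\qquad q(\zeta^ks_0)=\varepsilon .
\]
Then $q(\zeta x)=q(x)$. For odd $j$ we have
\begin{equation}\label{eq:q}
q\Bigl(\sum_{0\leq k<m/4}(a_k+ib_k)\,\zeta^k s_j\Bigr)=\sum_k a_kb_k\qquad(a_k,b_k\in\Z).
\end{equation}

\begin{Proposition}\label{prop}
For a suitable $\varepsilon$, this theta structure is preserved by $r_2^2$ and by the $r_j$ with $j$ odd. Moreover $\nu(r_j)=1$ for odd $j$.
\end{Proposition}

\emph{Proof:}
Let $j$ be odd. Then $r_j$ is multiplication by $\zeta$ on the orthogonal summand $\OO s_j$ and the identity on its complement. So it preserves $\Lambda$ and $q$.

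Choose $z\in\BB$ orthogonal to $s_j$. Then $r_j$ acts trivially on the line $z$. The polarised abelian variety $A_z$ is a product, in which $\OO s_j$ contributes $m/4$ copies of $\C/\Z[i]$. By (\ref{eq:q}), the theta function of this factor has the value
\[
\Bigl(\sum_{k\in\Z}e^{-\pi k^2}\Bigr)^{m/4}\neq0
\]
at the origin. Hence $\vartheta_z$ does not vanish identically on the subspace fixed by $r_j$. This forces $\nu(r_j)=1$.

Now let $r=r_2^2$. We have
\[
r(x)=x+\mu\,h_0(x,\alpha)\,\alpha,\qquad \mu=\zeta\,\frac{1+\zeta}{1-\zeta}\in\OO^\times,
\]
so $r$ preserves $\Lambda$. The difference $q\circ r-q$ is additive and $\zeta$-invariant, and it vanishes on $\Lambda\cap\alpha^\perp$. Since $h_0(s_1,\alpha)=1$, we have $\Lambda=\OO s_1+(\Lambda\cap\alpha^\perp)$. So $r$ preserves $q$ as soon as $q(rs_1)=0$.

For $n=1$ we have $rs_1=(1+\mu)s_1+\mu s_0$. Changing $\varepsilon$ changes $q(rs_1)$ by the class of $\mu$ in $\OO/(1-\zeta)=\Z/2$, which is $1$. So one choice of $\varepsilon$ works.

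For $n=2$ we have $m=8$ and $\mu=-1+i+i\zeta$, so
\[
rs_1=(i+i\zeta)\,s_1+(-1+i+i\zeta)\,s_3+(\zeta+\zeta^2)\,s_0 .
\]
By (\ref{eq:q}) the first two terms contribute $0$ and $1$. The third contributes
\[
2\varepsilon+\langle\zeta s_0,\zeta^2s_0\rangle=\tfrac14\Tr_{E/\Q}\bigl((1+\sqrt2)\,\zeta\bigr)=1\quad\text{in }\Z/2 .
\]
Hence $q(rs_1)=0$. \qed

\subsection{Proof of Theorem \ref{thm}}

Consider all pairs $(f_1,f_2)$ of monic polynomials of the given degrees whose product is separable. The fundamental group of this space is generated by $\beta_2^2$ and the $\beta_j$ with $j$ odd. By Proposition \ref{prop} it preserves the theta structure.

The winding number of the resultant is a homomorphism from this group to $\Z$. It sends $\beta_2^2$ to $1$ and the other generators to $0$. Since $\nu(r_j)=1$ for odd $j$, the character $\nu$ factors through it.

On $S$ the resultant is constant, so $\nu$ is trivial on the monodromy group of $S$. Thus the monodromy is of theta type, and Theorem \ref{thm} follows from Theorem \ref{thm2}. \qed

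\end{document}
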